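# Note on an exact definition of branching ratios for overlapping resonances on any Riemann sheet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define the branching ratios of a resonance directly from a unitary and analytic coupled-channel amplitude. No background is split off, and the pole may lie on any sheet. The ratios are non-negative, sum to one, and follow from a decay amplitude that is unique in a natural class. They contain the spectral-function integral and the normalized residues as exact special cases. A sum rule replaces the approximate relation $\Gamma_{II}=\Gamma_1-\Gamma_2$ for second-sheet poles. For constant phase space, we determine the exact range of the branching ratio compatible with a given pole and its residues, for any sheet, any number of channels and any overlap. In this approximation the published value $\mathrm{BR}(f_0(980)\to K\bar K)\simeq0.33$ is only an upper limit.

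## 1. Introduction

A resonance is specified by a pole and its residues, whereas a branching ratio counts events at real energies. For a narrow, isolated state the two descriptions are equivalent. For broad or overlapping states, and near thresholds, a rule is needed to connect them.

Burkert et al. [1] compared the rules in use and found sizeable differences. They recommended integration over the spectral function, and remarked that they knew of no definition strictly compatible with analyticity, unitarity and crossing. For a second-sheet pole near a second threshold they proposed, building on Ref. [2],

$$
\Gamma_{II}\simeq\Gamma_1-\Gamma_2,\qquad \mathrm{BR}_2\simeq\frac{\Gamma_2}{\Gamma_1+\Gamma_2}. \tag{1}
$$

These relations were derived for one resonance with constant phase space and no background, and were then applied to the $f_0(980)$.

The closest later work is that of Heuser et al. [3]. They obtain normalized spectral functions from a resonance propagator and a parameterized background, fitted to reproduce the pole and its residues. They treat the $\rho(770)$ and $f_0(500)$ and leave the $f_0(980)$ for the future. Other definitions use the spectral function of a single bare state [4], Jost matrices and normalized residues [5,6], or Gamow wave functions in a given potential [7]. The influence of overlap on residues is stressed in Ref. [8].

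In this note the branching ratios are computed from the full amplitude, without replacing any part of it by a model. A crossing-symmetric dispersive amplitude can therefore be used as it stands. This is the sense in which Ref. [1] regards a dispersive residue as consistent with all three requirements.

After fixing the notation in Section 2, we give the definition in Section 3 and the exact form of the first relation (1) in Section 4. Section 5 replaces the second relation by optimal limits, and Section 6 discusses the $f_0(980)$.

## 2. Basic quantities

We consider $n$ channels with thresholds $s_1\le\dots\le s_n$. The diagonal matrix $\rho(s)$ contains the phase-space factors. These vanish below threshold, are positive above it, and tend to positive constants at infinity. For spinless $S$-waves, $\rho_a=p_a/(8\pi\sqrt s)$. In other cases spin and barrier factors are absorbed in $\rho_a$, and their choice is a convention, as in Refs. [1,3].

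The diagonal matrix $\Sigma(s)$ contains the Chew–Mandelstam functions. It has only the right-hand cut, is $O(\ln|s|)$ at infinity, and obeys $\Sigma^\uparrow-\Sigma^\downarrow=2i\rho$. Arrows denote boundary values at $s\pm i0$.

The amplitude $T(s)$ is a symmetric matrix with $T(s^*)=T(s)^*$. On the physical sheet it is analytic in a connected domain bounded by the cut $[s_1,\infty)$ and by a separate set $\mathcal L$ of other singularities, such as left-hand cuts and bound states. Both $T$ and $\Sigma$ are continuous up to the right-hand cut, where

$$
T^\uparrow-T^\downarrow=2i\,T^\uparrow\rho\,T^\downarrow=2i\,T^\downarrow\rho\,T^\uparrow . \tag{2}
$$

A sheet is labeled by the set $A$ of channels whose cuts are crossed. We call these channels *flipped*. Let $P_+$ project on them, and let $P_-=1-P_+$. For $\operatorname{Im}s<0$,

$$
\Sigma^A=\Sigma+2i\rho P_+,\qquad T^A=(1-2iT\rho P_+)^{-1}T, \tag{3}
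$$

where $\rho_a$ is continued from $s>s_a$.

A resonance is a simple pole

$$
T^A(s)=\frac{g\,g^T}{s_p-s}+O(1),\qquad s_p=(M-i\Gamma/2)^2, \tag{4}
$$

at a point where the physical-sheet amplitude is regular. We call $(A,s_p,g)$ the *pole data*, and write $g_\pm=P_\pm g$ and $\Lambda=\Sigma^A(s_p)$. The residue of $(1-2iT\rho P_+)T^A=T$ gives the known pole condition [9,10]

$$
g+T(s_p)\,[\Sigma(s_p)-\Lambda]\,g=0 . \tag{5}
$$

## 3. Branching ratios from the full amplitude

### 3.1. Definition

To the pole we assign the decay amplitude

$$
\boxed{\;F(s)=\frac{g+T(s)\,[\Sigma(s)-\Lambda]\,g}{s_p-s}\;} \tag{6}
$$

and the branching ratios

$$
\mathrm{BR}_a=\frac{N_a}{N},\qquad N_a=\int_{s_a}^\infty\frac{ds}{\pi}\,\rho_a|F_a^\uparrow|^2,\qquad N=\sum_aN_a . \tag{7}
$$

The subtraction constants in $\Sigma$ cancel. The definition has four basic properties.

*Analyticity.* By Eq. (5) the numerator vanishes at $s_p$. Thus $F$ has no physical-sheet singularities besides the right-hand cut and $\mathcal L$.

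*Unitarity.* Put $h=(\Sigma-\Lambda)g$. Since $h^\uparrow-h^\downarrow=2i\rho g$, Eq. (2) gives

$$
T^\uparrow h^\uparrow-T^\downarrow h^\downarrow=2iT^\uparrow\rho\,(g+T^\downarrow h^\downarrow).
$$

This is Watson's relation,

$$
F^\uparrow-F^\downarrow=2i\,T^\uparrow\rho\,F^\downarrow . \tag{8}
$$

*Convergence.* Unitarity bounds $T$ at large real $s$. Hence $F=O(\ln s/s)$, and the integrals need no cutoff.

*Resonance pole.* The continuation $F^A=(1-2iT\rho P_+)^{-1}F$ is given by Eq. (6) with $T^A$ and $\Sigma^A$. Equation (4) then yields

$$
F^A=\frac{Z\,g}{s_p-s}+O(1),\qquad Z=1-\sum_a g_a^2\,\frac{d\Sigma^A_a}{ds}(s_p). \tag{9}
$$

Here $Z$ is the usual complex elementariness [11]. If $N=0$, then $F$ vanishes above $s_n$ and therefore identically, so $Z=0$.

Consequently, for every pole with $Z\ne0$, the ratios (7) exist, are non-negative and sum to one. Channels that open above $M$ are included. We assume $N>0$ from now on.

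### 3.2. Uniqueness

A production amplitude is normally a direct term plus rescattering, $U+TV$. We ask that the vectors $U(s)$ and $V(s)$ depend only on the pole data and the kinematics. They may have the right-hand cut, with continuous boundary values, and a simple pole at $s_p$. They are analytic elsewhere and vanish at infinity.

**Result 1.** *Let $\det T(s_p)\neq0$. Suppose that $U+\tilde TV$ obeys Watson's relation and is regular at $s_p$, for every amplitude $\tilde T$ as in Section 2 with the same pole data as $T$. Then $U+TV$ is a constant multiple of (6).*

To prove this, we deform $T$. Let

$$
R(s)=\int_J ds'\,\frac{\mu(s')}{s'-s},\qquad T_R=(1-TR)^{-1}T,
$$

where $J$ is a bounded interval of the negative axis and $\mu$ is a small, smooth, real symmetric matrix. Then $T_R$ is symmetric and obeys (2), because $T_R^{-1}=T^{-1}-R$ and $R$ has no right-hand cut. Moreover,

$$
T_R-T=(1-TR)^{-1}\,T R\,T. \tag{10}
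$$

The real and imaginary parts of $(s'-s_p)^{-1}$ and $(s'-s_p)^{-2}$ are linearly independent on $J$. We may therefore prescribe $R(s_p)$ and $R'(s_p)$ as small complex symmetric matrices. Choose $R(s_p)g=0$ and $R'(s_p)=0$. Then $1-T^AR$ is regular and invertible at $s_p$, and maps $g$ to itself there. Hence $T_R^A=(1-T^AR)^{-1}T^A$ has the same pole data as $T^A$.

By Eq. (2), Watson's relation for $U+\tilde TV$ reads

$$
U^\uparrow-U^\downarrow+\tilde T^\uparrow e=0,\qquad e=V^\uparrow-V^\downarrow-2i\rho\,U^\downarrow .
$$

Subtract the equations for $T$ and $T_R$, with $R=\varphi(s)\mathbb 1$ and $\varphi\not\equiv0$. Equation (10) gives $\varphi\,(T^\uparrow)^2e=0$. The analytic function $\varphi\det T$ cannot vanish on an interval, so $e=0$ by continuity. Thus neither $U$ nor $V-\Sigma U$ has a cut. Liouville's theorem gives

$$
U=\frac{U_0}{s_p-s},\qquad V=\frac{\Sigma(s)U_0-V_0}{s_p-s}
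$$

with constant vectors $U_0$ and $V_0$.

Regularity at $s_p$ requires $U_0+\tilde T(s_p)[\Sigma(s_p)U_0-V_0]=0$. Subtracting again, we find $R(s_p)U_0=0$. We may take $R(s_p)\propto\xi\xi^T$ for any $\xi$ with $\xi^Tg=0$, so $U_0=\lambda g$. Comparison with (5) gives $V_0=\lambda\Lambda g$, which completes the proof.

### 3.3. Integration and residues as special cases

Write $T=(1-K\Sigma)^{-1}K$, with $K$ regular at $s_p$. The pole condition becomes $g=K(s_p)\Lambda g$, and Eq. (6) becomes

$$
F=(1-K\Sigma)^{-1}\,\frac{K(s_p)-K(s)}{s_p-s}\,\Lambda g. \tag{11}
$$

For $K=C+\sum_\alpha G^\alpha G^{\alpha T}/(m_\alpha^2-s)$ with constant $C$, this gives

$$
F=(1-K\Sigma)^{-1}\sum_\alpha\frac{\beta_\alpha G^\alpha}{m_\alpha^2-s},\qquad \beta_\alpha=\frac{G^{\alpha T}\Lambda g}{m_\alpha^2-s_p}. \tag{12}
$$

This is Aitchison's $P$-vector amplitude [12], with the otherwise free production strengths $\beta_\alpha$ fixed by the pole. It describes the decay of the mixture of bare states that the resonance contains. An energy-independent $K$ has no such component and gives the excluded case $F=0$.

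For one bare state and $C=0$ we obtain

$$
\mathrm{BR}_a\propto\int_{s_a}^\infty\frac{ds}{\pi}\,\frac{G_a^2\rho_a}{\left|m^2-s-\sum_bG_b^2\Sigma_b^\uparrow\right|^2}. \tag{13}
$$

This is the integral recommended in Ref. [1], with the dispersive real part retained. The factor $\beta$ has cancelled, so the pole and its shadow poles [13] give the same branching ratios.

Next, let $T$ be arbitrary, but let $\rho$ be constant on the whole real axis and all channels be flipped. Then $\Sigma^\uparrow=\Lambda=i\rho$ and $F^\uparrow=g/(s_p-s)$. For any amount of overlap,

$$
\mathrm{BR}_a=\frac{\rho_a|g_a|^2}{\sum_b\rho_b|g_b|^2}. \tag{14}
$$

The integration and residue prescriptions are thus two exact cases of Eq. (7).

## 4. Partial widths and the pole width

### 4.1. The sum rule

We define the pole partial widths by

$$
\Gamma_a=\pm\frac{|g_a|^2}{M}\operatorname{Im}\Lambda_a, \tag{15}
$$

with the upper sign for flipped channels. For constant phase space this is the familiar $|g_a|^2\rho_a/M$. Let $\Gamma_+$ and $\Gamma_-$ be the sums over flipped and unflipped channels.

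For a constant vector $v$, put

$$
h_v=(\Sigma-\Lambda)v,\qquad \bar h_v=(\Sigma-\Lambda^*)v^*,\qquad F_v=\frac{v+Th_v}{s_p-s},
$$

and $\|F_v\|^2=\int ds\,F_v^{\uparrow\dagger}\rho F_v^\uparrow/\pi$. We also define

$$
W_v=v^\dagger\Sigma v+\bar h_v^T\,T h_v,\qquad
L_v=\oint_{\mathcal L}\frac{ds}{2\pi i}\,\frac{W_v(s)}{(s-s_p)(s-s_p^*)}, \tag{16}
$$

where the contour runs clockwise around $\mathcal L$. A cut on the real axis contributes $\int ds\,h_v^\dagger(\operatorname{Im}T^\uparrow)h_v/(\pi|s-s_p|^2)$.

**Result 2.** *If $T=O(|s|^{1-\delta})$ at infinity for some $\delta>0$, then*

$$
\boxed{\;\Gamma_+-\Gamma_-=(N+L_g)\,\Gamma\;}\qquad\text{and}\qquad \Gamma_\pm=\left(\|F_{g_\pm}\|^2+L_{g_\pm}\right)\Gamma . \tag{17}
$$

For the proof we compute the discontinuity on the right-hand cut:

$$
W_v^\uparrow-W_v^\downarrow=2i\,v^\dagger\rho v+2i\,v^\dagger\rho\,T^\uparrow h_v^\uparrow+2i\,\bar h_v^{\downarrow T}T^\downarrow\rho v+\bar h_v^{\downarrow T}(T^\uparrow-T^\downarrow)h_v^\uparrow .
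$$

We have $\bar h_v^\downarrow=(h_v^\uparrow)^*$ and $T^\downarrow=T^{\uparrow\dagger}$. By Eq. (2), the right-hand side equals $2i|s-s_p|^2F_v^{\uparrow\dagger}\rho F_v^\uparrow$.

Now apply the residue theorem to the integrand of (16) on the physical sheet. The large circle does not contribute. Since $W_v(s^*)=W_v(s)^*$ and $\operatorname{Im}s_p=-M\Gamma$,

$$
\|F_v\|^2+L_v=-\frac{\operatorname{Im}W_v(s_p)}{M\Gamma}.
$$

At $s_p$ we have $h_{g_-}=0$ and, by Eq. (5), $Th_g=Th_{g_+}=-g$. Therefore

$$
W_g(s_p)=g^\dagger\Lambda^*g,\qquad W_{g_+}(s_p)=g_+^\dagger\Lambda^*g_+,\qquad W_{g_-}(s_p)=g_-^\dagger\Lambda g_- .
$$

With (15), this proves (17).

The first relation (1) amounts to setting $N+L_g=1$. Equation (17) is an on-shell counterpart of the flux identity for Gamow states [14]. The norm computation is modeled on that for reproducing kernels in spaces of analytic functions [15].

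In the $\pi\pi$–$K\bar K$ system, the left-hand cut of $K\bar K\to K\bar K$ overlaps the two-pion cut below the kaon threshold [16]. This affects neither the integrals (7) nor the open components of (8). It adds to $L_v$ the real-axis term given above, with $\operatorname{Im}T^\uparrow$ replaced by $\operatorname{Im}T^\uparrow-T^\downarrow\rho T^\uparrow$.

### 4.2. A bound for arbitrary thresholds

Let $\mathrm{BR}_-$ be the total branching ratio into unflipped channels. For $\|F_{g_+}\|\ne0$,

$$
\sqrt{\mathrm{BR}_-}\le\sqrt{\frac{\Gamma_--\Gamma L_{g_-}}{\Gamma_+-\Gamma L_{g_+}}}+\varepsilon,\qquad \varepsilon=\frac{\|P_-F_{g_+}\|}{\|F_{g_+}\|}. \tag{18}
$$

Indeed, $F=F_{g_+}+F_{g_-}$. The angle $\theta$ between the complex lines through $F$ and $F_{g_+}$ therefore obeys $\sin\theta\le\|F_{g_-}\|/\|F_{g_+}\|$. Splitting $F$ into parts parallel and orthogonal to $F_{g_+}$ gives $\|P_-F\|/\|F\|\le\varepsilon\cos\theta+\sin\theta$. Equation (17) then yields (18).

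The term $\varepsilon$ vanishes when the flipped channels have constant phase space. If $\mathcal L$ is also empty, then $\mathrm{BR}_-\le\Gamma_-/\Gamma_+$, wherever the other thresholds lie.

## 5. Branching ratios from poles in non-adjacent sheets

### 5.1. The allowed range

We now ask how much the pole data alone determine. In this section all $\rho_a$ are constant on the real axis, as in the derivation of (1), so that $\Sigma=i\rho\,\operatorname{sgn}\operatorname{Im}s$. The dynamics is unrestricted. The matrix $S=1+2i\sqrt\rho\,T\sqrt\rho$ may be any symmetric matrix that is analytic and bounded for $\operatorname{Im}s>0$ and unitary on the real axis.

Let there be $n_+\ge1$ flipped and $n_-\ge1$ unflipped channels, with $\Gamma_->0$. Define

$$
B_0=\frac{\Gamma_-}{\Gamma_++\Gamma_-},\qquad r=\frac{\Gamma}{\Gamma_+-\Gamma_-}.
$$

**Result 3.** *The pole data satisfy $0<r\le1$, and $\mathrm{BR}_-$ obeys the following limits.*

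| | $n_-=1$ | $n_-\ge2$ |
|---|---|---|
| $n_+=1$ | $r^2B_0\le \mathrm{BR}_-\le B_0$ | $r^2B_0\le \mathrm{BR}_-\le\Gamma_-/\Gamma_+$ |
| $n_+\ge2$ | $0\le \mathrm{BR}_-\le B_0$ | $0\le \mathrm{BR}_-\le\Gamma_-/\Gamma_+$ |

*Conversely, take any pole position and complex residues with $0<r\le1$. Every positive value within these limits is realized by a rational $S$-matrix with these pole data.*

For a second-sheet pole and two channels, Eq. (1) is thus replaced by

$$
\Gamma_{II}\le\Gamma_1-\Gamma_2,\qquad
\left(\frac{\Gamma_{II}}{\Gamma_1-\Gamma_2}\right)^{2}\frac{\Gamma_2}{\Gamma_1+\Gamma_2}\le \mathrm{BR}_2\le\frac{\Gamma_2}{\Gamma_1+\Gamma_2}. \tag{19}
$$

### 5.2. Pole conditions

The variable $z=(s-s_p^*)/(s-s_p)$ maps the upper half plane onto the unit disc. The Lorentzian average $M\Gamma\int ds\,f/(\pi|s-s_p|^2)$ becomes the uniform average $\langle f\rangle$ over $|z|=1$. For bounded analytic $f$, this average equals $f(0)$. Put

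$$
\gamma=\sqrt\rho\,g,\quad u_+=\frac{\gamma_+^*}{|\gamma_+|},\quad u_-=\frac{\gamma_-}{|\gamma_-|},\quad q=\sqrt{\frac{\Gamma_-}{\Gamma_+}},\quad \kappa=\frac{\Gamma}{\Gamma_+}.
$$

Here $\gamma_\pm=P_\pm\gamma$ and $|\gamma_\pm|^2=M\Gamma_\pm$. Equation (5) ensures that $\gamma_+\neq0$.

In the lower half plane, let $t=\sqrt\rho\,T\sqrt\rho$ and $\bar S(s)=S(s^*)^*=1-2it$. Equation (3) gives

$$
t^A=t+2i\,tP_+(\bar S_{AA})^{-1}P_+t,\qquad (\bar S_{AA})^{-1}=1+2i\,t^A_{AA}. \tag{20}
$$

Condition (5) reads $2it(s_p)\gamma_+=\gamma$, or $\bar S(s_p)\gamma_+=-\gamma_-$. The pole term of $(\bar S_{AA})^{-1}$ is $2i\gamma_+\gamma_+^T/(s_p-s)$. Multiplying $\bar S_{AA}(\bar S_{AA})^{-1}=1$ by $\gamma_+^T$ from the left and letting $s\to s_p$ gives $-2i\gamma_+^T\bar S'(s_p)\gamma_+=1$. We take complex conjugates and use $dz/ds=1/(2iM\Gamma)$ at $z=0$. In terms of $z$, the two conditions become

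$$
S(0)\,u_+=-q\,u_-^*,\qquad u_+^T\,S'(0)\,u_+=\kappa . \tag{21}
$$

Conversely, suppose that (21) holds and that $S_{AA}(0)$ has a one-dimensional kernel. Then $S_{AA}^{-1}=u_+u_+^T/(\kappa z)+O(1)$, and Eq. (20) returns the pole (4) with the prescribed $g$.

On the real axis, Eq. (6) becomes $\sqrt\rho\,F=(\gamma_++S\gamma_-)/(s_p-s)$. Its numerator is $|\gamma_+|f_1$, where

$$
f_1=u_+^*+qSu_-,\qquad f_2=(Su_++qu_-^*)/z .
$$

Unitarity and (21) give

$$
\langle|f_1|^2\rangle=\langle|f_2|^2\rangle=1-q^2,\qquad \langle f_1^\dagger f_2\rangle=\kappa .
$$

By the Cauchy–Schwarz inequality, $0<\kappa\le1-q^2$. Since $r=\kappa/(1-q^2)$, this proves $0<r\le1$. We also obtain $N=1/r$ and

$$
\mathrm{BR}_-=\frac{q^2}{1-q^2}\,\big\langle|P_-Su_-|^2\big\rangle . \tag{22}
$$

### 5.3. Derivation of the limits

Consider the symmetric contraction

$$
\begin{pmatrix}x&w\\w&y\end{pmatrix}=\begin{pmatrix}u_+^TSu_+&u_+^TSu_-\\u_-^TSu_+&u_-^TSu_-\end{pmatrix},\qquad \Delta=xy-w^2 .
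$$

By (21),

$$
x(0)=0,\qquad x'(0)=\kappa,\qquad w(0)=-q,\qquad \Delta(0)=-q^2. \tag{23}
$$

Unitarity gives $|P_-Su_-|^2\le1-|w|^2$, with equality if $n_+=1$. If $n_-=1$, then $|P_-Su_-|^2=|y|^2$. Since $\langle|w|^2\rangle\ge|w(0)|^2=q^2$, Eq. (22) immediately gives $\mathrm{BR}_-\le q^2=\Gamma_-/\Gamma_+$.

The remaining limits follow from two inequalities. They hold for every symmetric $2\times2$ contraction, all real $c_1,c_2$, and $|z|=1$:

$$
|y|^2\le1+4c_1\operatorname{Re}w+2c_1^2(1-\operatorname{Re}\Delta), \tag{24}
$$

$$
|w|^2\le1-2c_2\operatorname{Re}(x/z+q^2zy)+c_2^2(1+q^4+2q^2\operatorname{Re}\Delta). \tag{25}
$$

Suppose first that the matrix is unitary. Then

$$
|\Delta|=1,\qquad x^*\Delta=y,\qquad w^*\Delta=-w, \tag{26}
$$

and $|x|^2=|y|^2=1-|w|^2$. In this case (24) is the expansion of $|w+c_1(1-\Delta)|^2\ge0$, and (25) is the expansion of $|x-c_2z(1+q^2\Delta)|^2\ge0$.

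A general symmetric contraction has the Takagi form $\mathcal U\operatorname{diag}(\lambda_1,\lambda_2)\,\mathcal U^T$, with $\mathcal U$ unitary and $|\lambda_j|\le1$. In both inequalities, the left side minus the right side is subharmonic in each complex variable $\lambda_j$. Its maximum is therefore reached at $|\lambda_1|=|\lambda_2|=1$, where the matrix is unitary. This establishes (24) and (25).

We average them over the circle, using (23) and choosing $c_1=q/(1+q^2)$ and $c_2=\kappa/(1-q^4)$. The result is

$$
\langle|y|^2\rangle\le\frac{1-q^2}{1+q^2},\qquad 1-\langle|w|^2\rangle\ge\frac{\kappa^2}{1-q^4}.
$$

Since $B_0=q^2/(1+q^2)$, Eq. (22) gives $\mathrm{BR}_-\le B_0$ for $n_-=1$ and $\mathrm{BR}_-\ge r^2B_0$ for $n_+=1$.

### 5.4. Toy models that fill the range

Three reductions simplify the converse.

- A transformation $S\to\mathcal U^*S\,\mathcal U^\dagger$, with a constant unitary $\mathcal U$ commuting with $P_+$, rotates $u_\pm$ into arbitrary directions and preserves (22). We may thus take $u_+=e_1$ and $u_-=e_2$.
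- Unused channels can be added with $S_{aa}=1$.
- The substitution $z\to z(k+z)/(1+kz)$, with $0<k\le1$, multiplies $r$ by $k$. It preserves (22), because the powers of the substituted function are orthonormal on the circle.

*Three channels.* Let $p=\sqrt{1-q^2}$, $0\le\omega\le1$ and $\nu=\sqrt{1-\omega^2}$. Set

$$
S=S_0+\frac{z\,\xi\xi^T}{1-q^2\omega z},\qquad
S_0=\begin{pmatrix}0&-q&0\\-q&p^2\omega&p\nu\\0&p\nu&-\omega\end{pmatrix},\qquad
\xi=\begin{pmatrix}p\\pq\omega\\q\nu\end{pmatrix}. \tag{27}
$$

The real $4\times4$ matrix $\begin{pmatrix}S_0&\xi\\ \xi^T&q^2\omega\end{pmatrix}$ has orthonormal rows. For any vector $e$ and $\zeta=z\,\xi^Te/(1-q^2\omega z)$, it maps $(e,\zeta)$ to $(Se,\zeta/z)$. Hence $S$ is unitary for $|z|=1$. It satisfies (21) with $r=1$, and Eq. (22) gives

$$
\mathrm{BR}_-=\begin{cases}\dfrac{q^2(1-q^2\omega^2)}{1-q^4\omega^2}&\text{if channel 3 is unflipped},\\[3mm]
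\dfrac{q^2p^2\omega^2}{1-q^4\omega^2}&\text{if channel 3 is flipped and }\omega>0.\end{cases} \tag{28}
$$

The first line covers $[B_0,q^2]$, and the second covers $(0,B_0]$. At $\omega=1$ channel 3 decouples, leaving a two-channel model with $\mathrm{BR}_-=B_0$. The substitution with $k=r$ extends these examples to every $r$.

Equation (27) is a single Breit–Wigner resonance on a constant background. Its conventional branching ratios are $\xi_a^2/|\xi|^2$, in agreement with (28). The failure of the pole data to fix the branching ratios is therefore not peculiar to our definition.

*Two channels.* For $0<\lambda<1$, put $c=\lambda/(1+q^2)$ and define $d,\tau\in(0,1)$ by

$$
d+\frac1d=\frac{1-c^2(1+q^4)}{c^2q^2},\qquad \tau^2=\frac{d+q^2}{1+dq^2}.
$$

The first right-hand side exceeds 2 because $\lambda<1$. Let

$$
\chi=\frac{\tau+z}{1+\tau z},\qquad \Delta=\frac{d-\chi^2}{1-d\chi^2},
$$

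and take the elements of $S$ to be

$$
x=cz(1+q^2\Delta),\qquad y=c\,\frac{\Delta+q^2}{z},\qquad w=-\frac{cq}{\sqrt d}\,\chi\,(1-d\Delta). \tag{29}
$$

Since $\Delta(0)=-q^2$, all three are analytic in the disc. The identity $\chi^2(1-d\Delta)=d-\Delta$ and the definition of $d$ give $xy-w^2=\Delta$. On the circle, $|\chi|=|\Delta|=1$ and the relations (26) hold, so $S$ is unitary.

Furthermore, $w(0)=-q$ and $x'(0)=\lambda(1-q^2)$, so $r=\lambda$. Finally $\langle|y|^2\rangle=c^2(1-q^4)$, which gives $\mathrm{BR}_-=\lambda^2B_0$. For a prescribed $r$, we choose $\lambda\in[r,1)$ and $k=r/\lambda$. This covers $[r^2B_0,B_0)$ and completes the proof of Result 3.

## 6. The $f_0(980)$ case

The dispersive second-sheet pole of Ref. [17] has the central values $\Gamma=50$ MeV and $\Gamma_{\pi\pi}=100$ MeV. From these, Ref. [1] inferred $\Gamma_{K\bar K}=50$ MeV and $\mathrm{BR}_{K\bar K}=0.33\pm0.07$.

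Let us first keep two channels and constant phase space, but allow other resonances and backgrounds. Equation (19) then gives only

$$
\Gamma_{K\bar K}\le50\ \text{MeV},\qquad \mathrm{BR}_{K\bar K}\le\frac{\Gamma_{\pi\pi}-\Gamma}{2\Gamma_{\pi\pi}-\Gamma}=\frac13 . \tag{30}
$$

Every value in $(0,1/3]$ occurs for the same pole and the same $\pi\pi$ residue. With an additional unflipped channel, the total non-$\pi\pi$ fraction can reach $1/2$.

The sum rule also tests the assumption of constant phase space, which requires $N+L_g=1/r\ge1$. The coupled-channel dispersive analysis of Ref. [16] provides both couplings. Its central values are $\sqrt{s_p}=(993-21i)$ MeV, $|g_{\pi\pi}|=1.93$ GeV and $|g_{K\bar K}|=5.31$ GeV. For equal masses, up to a real constant,

$$
16\pi\Sigma=i\sigma-\frac{2\sigma}{\pi}\operatorname{artanh}\sigma,\qquad \sigma^2=1-\frac{4m^2}{s}.
$$

With $m_\pi=138$ MeV and $m_K=496$ MeV, the second-sheet values at the pole are $\sigma_\pi\simeq0.9607-0.0017i$ and $\sigma_K\simeq-0.151+0.140i$. They give $16\pi\operatorname{Im}\Lambda\simeq0.976$ and $-0.124$, respectively. Hence

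$$
\Gamma_{\pi\pi}\simeq73\ \text{MeV},\qquad \Gamma_{K\bar K}\simeq70\ \text{MeV},\qquad N+L_g\simeq0.06 . \tag{31}
$$

Each width is uncertain by roughly 10 MeV, and we do not know the correlations. Even so, Eq. (31) indicates that constant phase space is a poor approximation for this state.

Near a threshold, the limit $B_0$ can itself be exceeded. To see this, let channel 2 in Eq. (13) have a shallow bound state of weight $Z_0<1/2$, and let $G_1\to0$. By Fatou's lemma, $\liminf\mathrm{BR}_2\ge1-Z_0>1/2$. In this model $L_g\ge0$, so Eq. (17) gives $B_0<1/2$.

For the physical $f_0(980)$ one should therefore use Eqs. (7), (17) and (18), which keep the threshold. The integrals (7) require a full two-channel amplitude, such as that of Ref. [16]. We have not evaluated them.

## 7. Conclusions

Equations (6) and (7) assign branching ratios to any simple pole with $Z\ne0$, on any sheet. They use the full amplitude, respect its analyticity and unitarity, and need no fitted background. For spinless $S$-waves they contain no free parameter. They reduce exactly to the spectral-function integral for one bare state, and to the normalized residues for adjacent-sheet poles with constant phase space.

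The signed sum of the pole partial widths equals the pole width times the calculable factor $N+L_g$. For constant phase space, Result 3 gives the complete range of the fraction decaying into unflipped channels. For a second-sheet pole with two channels, this range shrinks to the value proposed in Ref. [1] precisely when $\Gamma_{II}=\Gamma_1-\Gamma_2$. That equality should therefore be tested with both residues, since it cannot be relied on to infer one from the other.
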